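\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{definition}{Definition}[section]
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{corollary}[definition]{Corollary}
\numberwithin{equation}{section}

\newcommand{\Rl}{\mathbb{R}}
\newcommand{\Cl}{\mathbb{C}}
\newcommand{\Hil}{\mathcal{H}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\Om}{\Omega}
\newcommand{\bD}{\boldsymbol{\Delta}}
\newcommand{\bJ}{\boldsymbol{J}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title{Vacuum mutual information:\\ Universal laws from modular nuclearity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The mutual information of two separated regions is a finite substitute for the entanglement entropy of a quantum field. Replica computations predict that its decay at large distances is universal. In a massive two dimensional theory it should depend only on the lightest particles, and in a conformal theory only on the lowest scaling dimension and its multiplicity.

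We prove both predictions, including their constants, from the modular $\ell^p$-condition. If the lightest mass $m$ is isolated and has multiplicity $N$, two wedges at distance $d$ have mutual information $\frac N8K_0(2md)$, up to an exponentially small relative error, whatever the interaction. For conformal nets in any dimension with a finite partition function we obtain the law of Calabrese, Cardy and Tonni and of Ag\'on and Faulkner. The main tool is a second order expansion of the relative entropy which tolerates unbounded perturbations of the state.
\end{abstract}

\section{Introduction}

The vacuum of a quantum field theory correlates any two regions of spacetime. The entanglement entropy of a single region cannot measure these correlations, because local algebras admit no density matrices. For two regions at a positive distance one can use instead the mutual information, which is Araki's relative entropy \cite{Araki} between the vacuum and the product of its two restrictions. It needs no cutoff and refers to no choice of fields. One would therefore like to know which data of a theory can be read off from it.

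For large distances, the physics literature gives two answers. The first concerns massive theories in two dimensions. Cardy, Castro-Alvaredo and Doyon \cite{CCD} found for integrable models that the entropy of an interval of length $d$ approaches its limit at a rate which does not depend on the S-matrix. Doyon \cite{Doyon} argued that integrability is not needed. In terms of the mutual information $I(d)$ of the two half-lines outside the interval, the prediction is
\begin{equation}\label{eq:massive-intro}
 I(d)\sim\frac N8\,K_0(2md)\,,\qquad d\to\infty\,.
\end{equation}
Here $m$ is the smallest mass, $N$ is the number of particles with this mass, and $K_0$ is the modified Bessel function.

The second answer concerns conformal theories. For two balls with radii $r_1,r_2$ and centers at a large distance $L$, one expects
\begin{equation}\label{eq:conformal-intro}
 I\sim N\,\frac{\sqrt\pi}{4}\,\frac{\Gamma(2h+1)}{\Gamma(2h+\frac32)}\Big(\frac{r_1r_2}{L^2}\Big)^{2h},
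\end{equation}
where $h$ is the lowest non-zero scaling dimension and $N$ its multiplicity. This was found by Calabrese, Cardy and Tonni \cite{CCT} in two dimensions. It was extended to higher dimensions by Cardy \cite{Cardy} and by Ag\'on and Faulkner \cite{AF}, and to arbitrary spin by Casini, Test\'e and Torroba \cite{CTT}.

These derivations are not proofs. They compute a quantity for an integer number of replicas, keep its leading term, and continue that term to non-integer values. One can also expand the relative entropy formally around the product state, see e.g.\ \cite{Ugajin}. The difficulty is then the remainder. The vacuum is close to the product state in norm, but in general it is not dominated by a multiple of it, and relative entropy is not norm continuous.

\medskip

Rigorous results have been of two kinds. There are exact formulas for special models, notably those of Longo and Xu \cite{LX} for free chiral fermions. And there are upper bounds. Hollands and Sanders \cite{HS} bounded the relative entanglement entropy, which is smaller than $I$, by means of nuclearity conditions. Panebianco and Wegener \cite{PW} showed that modular $p$-nuclearity with $p<1$ makes $I$ finite. Recently Xu \cite{Xu} estimated $I$ in conformal nets by the Hilbert-Schmidt norm of a modular embedding. To our knowledge, neither \eqref{eq:massive-intro} nor \eqref{eq:conformal-intro} has been proved in a model-independent setting, and \eqref{eq:massive-intro} has not been proved for the sinh-Gordon model.

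In this article we prove both laws. Our starting point is an idea of Lechner and Sanders \cite{LS}. They strengthened the modular nuclearity condition of Buchholz, D'Antoni and Longo \cite{BDL90} by asking that the maps
\[
 b\mapsto\Delta^{1/4}b\,\Om
\]
admit approximations of rank $n$ with errors smaller than every power of $1/n$. They used this modular $\ell^p$-condition to select states on curved spacetimes. We use it to control the remainder mentioned above. In effect, it implies that states of energy at least $\mu$ contribute only about $e^{-2\mu d}$ to the mutual information, which is almost as little as if their contribution were a bounded perturbation. An arbitrarily small gap above the lightest states then suffices to isolate the leading term.

\medskip

In Section~\ref{sec:setting} we describe a setting which covers wedges and conformal double cones, and we turn $p$-nuclearity into an estimate on vacuum correlations. Section~\ref{sec:entropy} deals with a general von Neumann algebra. It contains the expansion of the relative entropy (Thm.~\ref{thm:expansion}), which may be useful elsewhere. Its ingredients are variational formulas of Kosaki \cite{Kosaki} and Alberti \cite{Alberti}.

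In Section~\ref{sec:reduction} we combine these results and reduce the problem to an approximation of the lowest states by bounded operators. On the way we find that the decay rate of $I$ is exactly twice the spectral gap. In Section~\ref{sec:models} we construct the approximations and prove \eqref{eq:massive-intro} and \eqref{eq:conformal-intro} (Thms.~\ref{thm:massive} and \ref{thm:conformal}). Section~\ref{sec:discussion} explains what remains open.

\section{Mutual information and the modular $\ell^p$-condition}\label{sec:setting}

Let $\M$ be a von Neumann algebra on a Hilbert space $\Hil$, with a cyclic and separating unit vector $\Om$ and modular data $\Delta,J$. Scalar products are linear in the second entry. We call $b\in\M$ centered if $\langle\Om,b\Om\rangle=0$. Constants $C$ may change from line to line, but never depend on the distance $d$.

\subsection{Definition of the setting}

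\begin{definition}\label{def:separation}
A \emph{separation} of $(\M,\Om)$ consists of injective normal unital ${}^*$-endomorphisms $\alpha_s$ of $\M$, $s\ge0$, and a self-adjoint operator $H\ge0$ with kernel $\Cl\Om$, such that
\begin{equation}\label{eq:transfer}
 \Xi_s(b):=\Delta^{1/4}\alpha_s(b)\Om=e^{-sH}\Delta^{1/4}b\,\Om\,,\qquad b\in\M\,.
\end{equation}
\end{definition}

We think of $\M'$ and $\alpha_d(\M)$ as the algebras of two regions at distance $d$. Because $J\Delta^{1/4}b\Om=\Delta^{1/4}b^*\Om$, the operator $H$ commutes with $J$. There are two main examples.

\medskip\noindent\textbf{Wedges.}
Let $U$ be a strongly continuous unitary representation of $\Rl^2$ which satisfies the spectrum condition and has $\Om$ as its only invariant vector, up to scalars. Assume that $U(x)\M U(x)^*\subset\M$ for $x_1\ge|x_0|$. Then $\M$ plays the role of the right wedge algebra and $\M'$ that of the left one. By Borchers' theorem \cite{Borchers}, $JU(x)J=U(-x)$, and the $\Delta^{it}$ act on the translations as boosts. In particular,
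\[
 \Delta^{it}U(0,s)=U(-s\sinh2\pi t,\,s\cosh2\pi t)\,\Delta^{it}\,.
\]
Apply this to $b\Om$ and continue to $t=-i/4$. The result is \eqref{eq:transfer}, with $\alpha_s=\mathrm{Ad}\,U(0,s)$ and $H$ the Hamiltonian.

\medskip\noindent\textbf{Conformal double cones.}
Consider the vacuum representation of a local conformal net in any dimension \cite{BGL}, or of a local M\"obius covariant net on the circle. Let $\M$ be the algebra of the double cone over the unit ball, or of the interval $(-1,1)$, and let $\alpha_s$ be the dilation by $e^{-s}$. The M\"obius transformations of the time axis have generators $L_0,L_{\pm1}$, with $[L_1,L_{-1}]=2L_0$. Here $H:=L_0$ is the conformal Hamiltonian, whose eigenvalues are the scaling dimensions.

By \cite{BGL}, $\M'$ is the algebra of the causal complement in the conformal completion of spacetime, and with a suitable choice of phases
\begin{equation}\label{eq:conformal-modular}
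 \Delta^{it}=\exp\big(i\pi t(L_1+L_{-1})\big)\,.
\end{equation}
Equation \eqref{eq:transfer} is an identity of Buchholz, D'Antoni and Longo \cite[Sec.~3]{BDL07}. Two disjoint balls as in \eqref{eq:conformal-intro} are conformally equivalent to the regions of $\M'$ and $\alpha_d(\M)$, with
\begin{equation}\label{eq:cross-ratio}
 \cosh d=\frac{L^2-r_1^2-r_2^2}{2r_1r_2}\,,\qquad\text{so that}\qquad e^{-d}\sim\frac{r_1r_2}{L^2}\,.
\end{equation}

\medskip

Let $0<p\le1$. A map $\Xi:\M\to\Hil$ is called $p$-nuclear if
\begin{equation}\label{eq:nuclear}
 \Xi(b)=\sum_k\lambda_k\,\varphi_k(b)\,\psi_k\,,\qquad\lambda_k\ge0\,,\quad\sum_k\lambda_k^p<\infty\,,
\end{equation}
with unit vectors $\psi_k$ and functionals $\varphi_k$ of norm at most one. It is called $\ell^p$ if its distances to the maps of rank $n$ form a $p$-summable sequence. An $\ell^p$ map is $p$-nuclear \cite[Prop.~8.4.2]{Pietsch}, and maps which are $p$-nuclear for sufficiently small $p$ are $\ell^q$ for any prescribed $q>0$ \cite[Sec.~2.1]{LS}. The following is therefore a large distance version of the condition in \cite{LS}.

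\begin{definition}
A separation is \emph{$p$-nuclear} if $\Xi_{s_0}$ is $p$-nuclear for some $s_0>0$. It satisfies the \emph{modular $\ell^p$-condition} if it is $p$-nuclear for every $p\in(0,1]$, where $s_0$ may depend on $p$.
\end{definition}

If $\Tr e^{-\beta H}<\infty$ for some $\beta$, the modular $\ell^p$-condition holds. To see this, take $s_0=\beta/p$ and expand \eqref{eq:transfer} in an eigenbasis of $H$.

On $\N:=\M'\,\overline\otimes\,\M$ we have the product state $\sigma$, given by the vector $\xi:=\Om\otimes\Om$. We will see that for a $p$-nuclear separation and $d\ge2s_0$, the formula
\[
 \omega_d(a\otimes b):=\langle\Om,a\,\alpha_d(b)\Om\rangle
\]
defines a normal state on $\N$. The \emph{mutual information} is the relative entropy
\[
 I(d):=S(\omega_d\|\sigma)\,.
\]

\subsection{Vacuum correlations and maps of finite rank}

The modular data of $(\N,\xi)$ are $\bD=\Delta^{-1}\otimes\Delta$ and $\bJ=J\otimes J$. We put
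\[
 \iota(z):=\bD^{1/4}z\xi\,,\qquad z\in\N\,,
\]
and note that $\|\iota(z)\|\le\sigma(z^2)^{1/2}$ for self-adjoint $z$.

We identify $\Hil\otimes\Hil$ with the Hilbert-Schmidt operators on $\Hil$ via $u\otimes v\mapsto|v\rangle\langle Ju|$. Then, for $b,c\in\M$,
\begin{equation}\label{eq:HS}
 \iota(JcJ\otimes b)=|\Delta^{1/4}b\Om\rangle\langle\Delta^{1/4}c\Om|\,,\qquad
 \bD^{it}Z=\Delta^{it}Z\Delta^{it}\,,\qquad \bJ Z=JZJ\,.
\end{equation}
Every bounded operator $X$ on $\Hil$ defines a functional on the algebraic tensor product of $\M'$ and $\M$ by
\[
 \chi_X(JcJ\otimes b):=\langle\Delta^{1/4}c\Om,X\Delta^{1/4}b\Om\rangle\,.
\]
If $X$ is Hilbert-Schmidt, this is the normal functional $z\mapsto\langle X^*,\iota(z)\rangle$. Using $(JcJ)^*\Om=\Delta^{1/2}c\Om$ and \eqref{eq:transfer}, we find
\begin{equation}\label{eq:kernels}
 \omega_d=\chi_{e^{-dH}}\,,\qquad\sigma=\chi_{|\Om\rangle\langle\Om|}\,.
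\end{equation}
For wedges, $e^{-dH}$ is not Hilbert-Schmidt. The next lemma serves as a substitute.

\begin{lemma}\label{lem:rank}
Let $\Xi_{s_0}$ be $p$-nuclear, let $Y$ be bounded, and put $X:=e^{-s_0H}Ye^{-s_0H}$. Then $\chi_X$ extends to a normal functional on $\N$. For all $n\in\mathbb N$ and $z\in\N$,
\begin{equation}\label{eq:rank}
 |\chi_X(z)|\le\|Y\|\,\big(n^{1/2}\,\|\iota(z)\|+Cn^{-1/(2p)}\,\|z\|\big)\,,
\end{equation}
where $C$ does not depend on $Y$, $n$ or $z$.
\end{lemma}
\begin{proof}
Write $\Xi_{s_0}$ as in \eqref{eq:nuclear}. Each functional $\langle v,\Xi_{s_0}(\,\cdot\,)\rangle$ is normal, so we may replace the $\varphi_k$ by their normal parts. Then
\[
 \chi_X(JcJ\otimes b)=\sum_{k,l}\lambda_k\lambda_l\,\langle\psi_k,Y\psi_l\rangle\,\overline{\varphi_k(c)}\,\varphi_l(b)
\]
is an absolutely convergent sum of normal product functionals. Let $\Lambda:=\sum_k\lambda_k$ and $T:=\sum_k\lambda_k|\psi_k\rangle\langle\psi_k|$. The Cauchy-Schwarz inequality in the index $l$ gives
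\begin{equation}\label{eq:norm-chi}
 \|\chi_X\|\le\Lambda^{1/2}\sum_k\lambda_k\|T^{1/2}Y^*\psi_k\|\le\Lambda^{3/2}\,\|YT^{1/2}\|\,.
\end{equation}
Let $E$ project onto eigenvectors for the $n$ largest eigenvalues of $T$. As $p\le1$, we have $\Tr T^p\le\sum_k\lambda_k^p$, and therefore $\|(1-E)T^{1/2}\|\le Cn^{-1/(2p)}$. Now split $Y=YE+Y(1-E)$. The first summand has Hilbert-Schmidt norm at most $n^{1/2}\|Y\|$, and \eqref{eq:norm-chi} applies to the second.
\end{proof}

From now on we abbreviate
\[
 r:=\frac{2+2p}{1+2p}\,.
\]
This number equals $\frac43$ for $p=1$ and tends to $2$ as $p\to0$.

\begin{corollary}\label{cor:rank}
Let $\Xi_{s_0}$ be $p$-nuclear.
\begin{enumerate}
\item[a)] For $d\ge2s_0$, $\omega_d$ is a normal state on $\N$. There is a constant $C_0$, independent of $d$, such that $\omega_d(e)\le C_0\,\sigma(e)^{1/4}$ for all projections $e\in\N$.
\item[b)] If $\|Y\|\le1$ in Lemma~\ref{lem:rank}, then all self-adjoint $z\in\N$ satisfy
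\[
 |\chi_X(z)|\le\eps\,\sigma(z^2)^{1/2}+\eps^2\|z\|\,,\qquad\eps:=C\|Y\|^{r/2}\,.
\]
\end{enumerate}
\end{corollary}
\begin{proof}
For a), take $Y=e^{-(d-2s_0)H}$. The normal functional $\omega_d$ is positive on the algebraic tensor product, and hence on $\N$ by Kaplansky's density theorem. For $e\ne0$, use \eqref{eq:rank} with $n=\lceil\sigma(e)^{-1/2}\rceil$. For b) and $Y\neq0$, use \eqref{eq:rank} with $n=\lceil\|Y\|^{-2p/(1+2p)}\rceil$.
\end{proof}

\section{Relative entropy to second order}\label{sec:entropy}

In this section $\N$ may be any von Neumann algebra with a cyclic and separating unit vector $\xi$. We keep the notation $\sigma,\bD,\bJ,\iota$, and we write $\tau_u=\mathrm{Ad}\,\bD^{iu}$ for the modular group.

The formal second order term of the relative entropy is the Bogoliubov-Kubo-Mori form. In our notation it is given by
\begin{equation}\label{eq:g}
 \|v\|_g^2:=\langle v,g(\log\bD)\,v\rangle\,,\qquad
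 g(k):=\frac{k/2}{\sinh(k/2)}=\frac\pi2\int_\Rl\frac{e^{iku}\,du}{\cosh^2\pi u}\,.
\end{equation}
We have $\|v\|_g\le\|v\|$. Moreover,
\[
 \frac{\lambda^{1/2}}{g(\log\lambda)}=\frac{\lambda-1}{\log\lambda}\le\frac{1+\lambda}2\,,
\]
so the Cauchy-Schwarz inequality yields
\begin{equation}\label{eq:g-dual}
 |\langle v,\iota(z)\rangle|\le\|v\|_g\,\sigma(z^2)^{1/2}\,,\qquad z=z^*\in\N\,.
\end{equation}

\subsection{Two variational formulas}

The first formula is Alberti's \cite{Alberti}. For states $\omega,\rho$ on $\N$, let $\beta(\omega,\rho)$ be the infimum of $\|\xi_\omega-\xi_\rho\|$ over all pairs of vectors which implement them in a common representation. This is the Bures distance. Alberti's theorem says that
\[
 \big(1-\tfrac12\beta(\omega,\rho)^2\big)^2=\inf_x\,\omega(x)\rho(x^{-1})\,,
\]
where $x$ runs over the positive invertible elements. After optimizing over multiples of $x$, this reads
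\begin{equation}\label{eq:alberti}
 \beta(\omega,\rho)^2=\sup_x\big\{\omega(1-x)+\rho(1-x^{-1})\big\}\,.
\end{equation}
We use it to remove the operator norm from estimates like the one in Corollary~\ref{cor:rank}~b).

\begin{lemma}\label{lem:bures}
Suppose that $|\omega(z)-\rho(z)|\le\eps_1\rho(z^2)^{1/2}+\eps_2\|z\|$ for all self-adjoint $z\in\N$. Then, for all $z\in\N$,
\[
 |\omega(z)-\rho(z)|\le(\eps_1^2+2\eps_2)^{1/2}\,\big(\omega(z^*z)^{1/2}+\rho(zz^*)^{1/2}\big)\,.
\]
\end{lemma}
\begin{proof}
For $x$ as in \eqref{eq:alberti}, put $a:=(1-x)(1+x)^{-1}$. Then $\|a\|<1$ and
\[
 1-x=\frac{2a}{1+a}\le2a-a^2\,,\qquad1-x^{-1}=\frac{-2a}{1-a}\le-2a-a^2\,.
\]
The expression in \eqref{eq:alberti} is therefore at most
\[
 2\eps_1\rho(a^2)^{1/2}+2\eps_2-\rho(a^2)\le\eps_1^2+2\eps_2\,.
\]
The claim now follows from the identity
$\omega(z)-\rho(z)=\langle\xi_\omega-\xi_\rho,z\xi_\omega\rangle+\langle z^*\xi_\rho,\xi_\omega-\xi_\rho\rangle$.
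\end{proof}

The second formula is Kosaki's \cite{Kosaki}, see also \cite[Ch.~5]{OP}. For a normal state $\omega$ it can be written as
\begin{equation}\label{eq:kosaki}
\begin{split}
 S(\omega\|\sigma)&=\int_0^\infty\Big(\frac1{1+t}-F_t\Big)\frac{dt}t\,,\\
 F_t&:=\inf_{x\in\N}\big\{\omega\big((1-x)^*(1-x)\big)+t^{-1}\sigma(xx^*)\big\}\,.
\end{split}
\end{equation}
Let $\chi:=\omega-\sigma$, and introduce on $\N$ the scalar products
\[
 \langle w,z\rangle_t:=t\,\omega(w^*z)+\sigma(zw^*)\,,
\]
with norms $\|\cdot\|_t$. The substitution $x=\frac t{1+t}+z$ turns the expression in braces in \eqref{eq:kosaki} into
\[
 \frac1{1+t}-\frac{2\re\chi(z)}{1+t}+\frac{\|z\|_t^2}t\,.
\]
Minimizing over $z$, we obtain
\begin{equation}\label{eq:dual-norm}
 S(\omega\|\sigma)=\int_0^\infty\frac{n_t^2\,dt}{(1+t)^2}\,,\qquad n_t:=\sup_{z\ne0}\frac{|\chi(z)|}{\|z\|_t}\,,
\end{equation}
and the integrands in \eqref{eq:kosaki} and \eqref{eq:dual-norm} agree. For matrices, such representations were studied by Lesniewski and Ruskai \cite{LR}.

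\begin{lemma}\label{lem:tails}
Suppose that $\omega(e)\le C_0\sigma(e)^{1/4}$ for all projections $e$, and let $0<t_0\le\frac12$. Then the values $t\notin[t_0,t_0^{-1}]$ contribute at most $Ct_0^{1/6}$ to \eqref{eq:dual-norm}, where $C$ depends only on $C_0$.
\end{lemma}
\begin{proof}
As $F_t\ge0$, the values $t>t_0^{-1}$ contribute at most $t_0$. For the small values it suffices to show that $F_t\ge1-(2+C_0)t^{1/6}$.

In the infimum we may assume $\sigma(xx^*)\le t$, because otherwise the expression exceeds $1$. Let $e$ be the spectral projection of $|x^*|$ for $(t^{1/6},\infty)$. Then $\sigma(e)\le t^{2/3}$ and $\|(1-e)x\|\le t^{1/6}$. It follows that
\[
 |\omega(x)|\le t^{1/6}+\omega(e)^{1/2}\omega(x^*x)^{1/2}\,,
\]
and hence
\[
 1-2\re\omega(x)+\omega(x^*x)\ge1-2t^{1/6}-\omega(e)\ge1-(2+C_0)t^{1/6}\,.\qedhere
\]
\end{proof}

\subsection{The expansion}

For an element $y\in\N$ which is entire analytic for $\tau$, we write
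\[
 \|y\|_{\rm a}:=\sup_{|\im u|\le1/2}\|\tau_u(y)\|\,.
\]

\begin{theorem}\label{thm:expansion}
Let $\omega$ be a normal state with $\omega(e)\le C_0\sigma(e)^{1/4}$ for all projections $e$. Let $y=y^*\in\N$ be entire analytic, with $\sigma(y)=0$ and $\|y\|_{\rm a}\le\frac12$, and put $q:=\|\iota(y)\|_g$. Assume that for some $\eps\ge0$ and all self-adjoint $z\in\N$,
\begin{equation}\label{eq:hypothesis}
 \big|\omega(z)-\sigma(z)-\langle\iota(y),\iota(z)\rangle\big|\le\eps\,\sigma(z^2)^{1/2}+\eps^2\|z\|\,.
\end{equation}
Then, for $0<t_0\le\frac12$,
\[
 \Big|S(\omega\|\sigma)^{1/2}-\frac q{\sqrt2}\Big|\le C\Big(\big(\eps+q\|y\|_{\rm a}\big)\,|\log t_0|^{1/2}+t_0^{1/12}\Big)\,,
\]
where $C$ depends only on $C_0$.
\end{theorem}
\begin{proof}
The functional $\chi_0(z):=\langle\iota(y),\iota(z)\rangle=\langle\bJ y\bJ\xi,z\xi\rangle$ vanishes at $z=1$ and satisfies $|\chi_0(z^*z)|\le\frac12\sigma(z^*z)$. Thus $\rho:=\sigma+\chi_0$ is a state with $\frac12\sigma\le\rho\le\frac32\sigma$.

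We apply Lemma~\ref{lem:bures} to the pair $(\omega,\rho)$, with $\eps_1=\sqrt2\,\eps$ and $\eps_2=\eps^2$. By \eqref{eq:g-dual}, we may also apply it to $(\omega,\sigma)$, with $\eps_1=q+\eps$ and $\eps_2=\eps^2$. For all $z\in\N$ this gives
\begin{align}
 |\chi(z)-\chi_0(z)|&\le2\eps\,\big(t^{-1/2}+2\big)\,\|z\|_t\,,\label{eq:first}\\
 |\chi(z)|&\le(q+3\eps)\big(\omega(z^*z)^{1/2}+\sigma(zz^*)^{1/2}\big)\,.\label{eq:second}
\end{align}

Next we construct an approximate maximizer for $n_t$. Let
\[
 w:=\frac1{2\sqrt t}\int_\Rl\frac{t^{-iu}\,\tau_u(y)}{\cosh\pi u}\,du\,.
\]
Then $\|w\|_{\rm a}\le\|y\|_{\rm a}/(2\sqrt t)$. Since $\int e^{iku}(\cosh\pi u)^{-1}du=(\cosh\frac k2)^{-1}$, we have $w\xi=\bD^{1/2}(t+\bD)^{-1}y\xi$. Together with $\sigma(zw^*)=\langle\bD^{1/2}w\xi,\bD^{1/2}z\xi\rangle$, this shows that
\[
 \chi_0(z)=t\,\sigma(w^*z)+\sigma(zw^*)\,,\qquad z\in\N\,.
\]
Consequently,
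\begin{equation}\label{eq:residual}
 \chi(z)-\langle w,z\rangle_t=\chi(z)-\chi_0(z)-t\,\chi(w^*z)\,.
\end{equation}

To estimate the last term, note that $\omega(z^*ww^*z)\le\|w\|^2\omega(z^*z)$. Also, $w\xi=\bJ\tau_{-i/2}(w^*)\bJ\xi$ implies $\sigma(w^*zz^*w)\le\|w\|_{\rm a}^2\,\sigma(zz^*)$. Hence \eqref{eq:second} gives
\begin{equation}\label{eq:third}
 t\,|\chi(w^*z)|\le\tfrac12(q+3\eps)\,\|y\|_{\rm a}\,(1+t^{1/2})\,\|z\|_t\,.
\end{equation}
By \eqref{eq:first} and \eqref{eq:third}, the two contributions to \eqref{eq:residual} are together bounded by $\delta_t\|z\|_t$, where
\[
 \delta_t:=C\big(\eps+q\|y\|_{\rm a}\big)\big(t^{-1/2}+t^{1/2}\big)\,.
\]
The functional $\langle w,\cdot\,\rangle_t$ has dual norm $\|w\|_t$, so we conclude that $|n_t-\|w\|_t|\le\delta_t$.

Now put
\[
 m_t^2:=t\,\sigma(w^*w)+\sigma(ww^*)=\langle\iota(y),\bD^{1/2}(t+\bD)^{-1}\iota(y)\rangle\,.
\]
Setting $z=w$ in \eqref{eq:third} gives $|\|w\|_t^2-m_t^2|\le\delta_t\|w\|_t$, and so $|\|w\|_t-m_t|\le\delta_t$. Altogether,
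\begin{equation}\label{eq:comparison}
 |n_t-m_t|\le2\delta_t\,.
\end{equation}

It remains to integrate. The function
\[
 G(\lambda):=\int_0^\infty\frac{\lambda^{1/2}\,dt}{(1+t)^2(t+\lambda)}=\lambda^{1/2}\,\frac{\lambda-1-\log\lambda}{(\lambda-1)^2}
\]
satisfies $G(\lambda)+G(\lambda^{-1})=g(\log\lambda)$. As $\bJ\iota(y)=\iota(y)$, the spectral measure of $\log\bD$ in the vector $\iota(y)$ is even. Therefore
\[
 \int_0^\infty\frac{m_t^2\,dt}{(1+t)^2}=\frac{q^2}2\,.
\]
Because $m_t^2\le t^{-1/2}$, the values $t\notin[t_0,t_0^{-1}]$ contribute at most $Ct_0^{1/2}$ to this integral. For $n_t$ these values are covered by Lemma~\ref{lem:tails}. On $[t_0,t_0^{-1}]$ we use \eqref{eq:comparison} and
\[
 \int_{t_0}^{1/t_0}\frac{(t^{-1/2}+t^{1/2})^2}{(1+t)^2}\,dt=2|\log t_0|\,.
\]
The triangle inequality in $L^2((1+t)^{-2}dt)$ completes the proof.
\end{proof}

\section{Reduction to the lowest part of the spectrum}\label{sec:reduction}

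We return to the setting of Section~\ref{sec:setting}. Taking $y=0$ in Theorem~\ref{thm:expansion} already determines the decay rate, without any assumption about particles.

\begin{proposition}\label{prop:rate}
Let $m>0$ be the infimum of the spectrum of $H$ on $\Om^\perp$. If the separation is $p$-nuclear, then $I(d)\le Cd\,e^{-rmd}$ for large $d$. If it satisfies the modular $\ell^p$-condition, then
\[
 \lim_{d\to\infty}\frac1d\log I(d)=-2m\,.
\]
\end{proposition}
\begin{proof}
By \eqref{eq:kernels} and Corollary~\ref{cor:rank}, Theorem~\ref{thm:expansion} applies with $y=0$ and $\eps=Ce^{-rmd/2}$. Choosing $t_0=e^{-24md}$ gives the upper bound, and $r\to2$ as $p\to0$.

For the lower bound, let $\delta>0$. The vectors $v=\Delta^{1/4}c\Om$ with centered $c\in\M$ are dense in $\Om^\perp$, so one of them has non-zero spectral weight in $[m,m+\delta]$. Then
\[
 (\omega_d-\sigma)(JcJ\otimes c)=\langle v,e^{-dH}v\rangle\ge C^{-1}e^{-(m+\delta)d}\,.
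\]
Now use Pinsker's inequality $I(d)\ge\frac12\|\omega_d-\sigma\|^2$ \cite[Ch.~5]{OP}.
\end{proof}

To obtain the leading term we need the norm $\|\cdot\|_g$ for operators which are not Hilbert-Schmidt. Let $B:=\log\Delta$, and let $B_l,B_r$ denote left and right multiplication by $B$ on the Hilbert-Schmidt operators. These commute, and $\log\bD=B_l+B_r$ by \eqref{eq:HS}. With $E_R$ the spectral projection of $B$ for $[-R,R]$, we define for bounded $Z$
\[
 \|Z\|_g:=\sup_R\|E_RZE_R\|_g\,.
\]
This is understood to be infinite unless all $E_RZE_R$ are Hilbert-Schmidt. It extends \eqref{eq:g}, obeys the triangle inequality, and is invariant under $Z\mapsto Z^*$ and $Z\mapsto JZJ$.

If $\chi_Z$ is normal, then
\begin{equation}\label{eq:g-dual2}
 |\chi_Z(z)|\le\|Z\|_g\,\sigma(z^2)^{1/2}\,,\qquad z=z^*\in\N\,.
\end{equation}
Indeed, on the algebraic tensor product this follows from \eqref{eq:g-dual} by letting $R\to\infty$, and it extends to $\N$ by Kaplansky's theorem.

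\begin{proposition}\label{prop:reduction}
Consider a $p$-nuclear separation. Let $P$ be a projection with $P\Om=0$ which commutes with $H$ and $J$, and put $X_d:=Pe^{-dH}$. Assume that there are constants $m,\mu,c>0$ with the following properties.
\begin{enumerate}
\item[a)] $H\ge\mu$ on the orthogonal complement of $\Cl\Om\oplus P\Hil$, and $r\mu>2m$.
\item[b)] $\|X_d\|_g\le Ce^{-md}$ for large $d$.
\item[c)] For large $d$ there are entire analytic $y_d\in\N$ with $\sigma(y_d)=0$ and
\[
 \|y_d\|_{\rm a}\le e^{-cd}\,,\qquad\|X_d-\iota(y_d)\|_g\le e^{-(m+c)d}\,.
\]
\end{enumerate}
Then there is $\kappa>0$ such that $I(d)=\frac12\|X_d\|_g^2+O(e^{-(2m+\kappa)d})$.
\end{proposition}
\begin{proof}
We have $\iota(y_d^*)=J\iota(y_d)J$ and $JX_dJ=X_d$. So c) remains true for $\frac12(y_d+y_d^*)$, and we may assume that $y_d$ is self-adjoint.

Decompose $e^{-dH}=|\Om\rangle\langle\Om|+X_d+X_d'$. By a), $X_d'=e^{-s_0H}Ye^{-s_0H}$ with $\|Y\|\le Ce^{-\mu d}$. The functional on the left of \eqref{eq:hypothesis} is
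\[
 \chi_{X_d-\iota(y_d)^*}+\chi_{X_d'}\,,
\]
and both summands are normal by Lemma~\ref{lem:rank}. We estimate the first with \eqref{eq:g-dual2}, using $X_d=X_d^*$, and the second with Corollary~\ref{cor:rank}~b). This gives \eqref{eq:hypothesis} with
\[
 \eps=e^{-(m+c)d}+Ce^{-r\mu d/2}\,.
\]
Furthermore, $q=\|X_d\|_g+O(e^{-(m+c)d})=O(e^{-md})$. Theorem~\ref{thm:expansion} with $t_0=e^{-24md}$ now yields
\[
 I(d)^{1/2}=2^{-1/2}\|X_d\|_g+O(e^{-(m+\kappa)d})
\]
for some $\kappa>0$. Squaring and using b) gives the claim.
\end{proof}

The operators $y_d$ will be obtained by averaging over the two modular groups.

\begin{lemma}\label{lem:smoothing}
Let $b_1,\dots,b_N\in\M$ be centered, and put $v_i:=\Delta^{1/4}b_i\Om$. Let $f_{ij}$ be smooth functions on $\Rl^2$ with supports in $[-R,R]^2$, where $R\ge1$. Then there is an entire analytic $y\in\N$ with $\sigma(y)=0$ and
\[
 \iota(y)=\sum_{i,j}f_{ij}(B_l,B_r)\,|v_i\rangle\langle v_j|\,,\qquad
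 \|y\|_{\rm a}\le Ce^{2R}\max_{i,j}\|f_{ij}\|_{C^2}\max_i\|b_i\|^2\,,
\]
where $C$ depends only on $N$.
\end{lemma}
\begin{proof}
Write $f_{ij}(k,k')=\int\hat f_{ij}(u,u')\,e^{iuk-iu'k'}du\,du'$, and define
\[
 y:=\sum_{i,j}\int\hat f_{ij}(u,u')\;J\Delta^{iu'}b_j\Delta^{-iu'}J\otimes\Delta^{iu}b_i\Delta^{-iu}\;du\,du'\,.
\]
Clearly $\sigma(y)=0$, and the formula for $\iota(y)$ follows from \eqref{eq:HS}. The element $\tau_u(y)$ arises in the same way from the functions $e^{iu(k+k')}f_{ij}$, which are entire in $u$. Since $\tau_u$ is isometric for real $u$, it suffices to consider imaginary $u$ with $|u|\le\frac12$. For these, the exponential increases the $C^2$-norms by a factor of at most $Ce^R$. Finally, a function $f$ with support in $[-R,R]^2$ satisfies $\|\hat f\|_{L^1}\le C\|f\|_{H^2}\le CR\|f\|_{C^2}$.
\end{proof}

\section{Mutual information in massive and conformal theories}\label{sec:models}

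We can now state our main results. They refer to the two examples which follow Definition~\ref{def:separation}.

\begin{theorem}\label{thm:massive}
Consider the separation by wedges in two dimensions. Assume that on $\Om^\perp$ the spectrum of the mass operator is contained in $\{m\}\cup[\mu,\infty)$, where $0<m<\mu$. Let the irreducible Poincar\'e representation of mass $m$ occur with multiplicity $1\le N<\infty$. If the modular $\ell^p$-condition holds, then there is $\kappa>0$ such that
\[
 I(d)=\frac N8\,K_0(2md)+O\big(e^{-(2m+\kappa)d}\big)\,,\qquad d\to\infty\,.
\]
It suffices that the separation is $p$-nuclear for one $p\in(0,1]$ with $\frac\mu m>\frac{1+2p}{1+p}$. In particular, ordinary modular nuclearity suffices if $\mu>\frac32m$.
\end{theorem}

Since $K_0(2md)\sim(\pi/4md)^{1/2}e^{-2md}$, the relative error is exponentially small.

\begin{theorem}\label{thm:conformal}
Consider a conformal net with $\Hil\neq\Cl\Om$ and $\Tr e^{-\beta L_0}<\infty$ for some $\beta>0$. Let $h$ be the lowest non-zero eigenvalue of $L_0$, and $N$ its multiplicity. Then there is $\kappa>0$ such that
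\[
 I(d)=N\,\frac{\sqrt\pi}4\,\frac{\Gamma(2h+1)}{\Gamma(2h+\frac32)}\,e^{-2hd}+O\big(e^{-(2h+\kappa)d}\big)\,,\qquad d\to\infty\,.
\]
\end{theorem}

In view of \eqref{eq:cross-ratio}, this is \eqref{eq:conformal-intro}. No pointlike fields are assumed, and the lowest states may have any spin.

Both proofs verify the hypotheses of Proposition~\ref{prop:reduction}, and they use the same device. If $c\in\M$ is centered, then by \eqref{eq:transfer} the vector $e^{ms}\Xi_s(c)$ lies exponentially close to the space of lowest states. It is created by an operator of norm $e^{ms}\|c\|$. For $s=d/4$, the factor $e^{-md}$ in $X_d$ more than compensates for two such norms. We begin with the conformal case, which is simpler.

\subsection{Conformal theories}

\begin{proof}[Proof of Theorem~\ref{thm:conformal}]
Let $P$ be the eigenprojection of $L_0$ for $m:=h$, so that $X_d=e^{-hd}P$. The spectrum is discrete, so the other non-zero eigenvalues are bounded below by some $\mu>h$. The modular $\ell^p$-condition holds, and we fix $p$ so small that $r\mu>2h$.

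Let $\psi_1,\dots,\psi_N$ be an orthonormal basis of $P\Hil$. Each $L_1\psi_i$ has eigenvalue $h-1$ and is orthogonal to $\Om$, so it vanishes. The $\psi_i$ therefore generate mutually orthogonal representations of lowest weight $h$. By \eqref{eq:conformal-modular} and the standard matrix element of such a representation,
\begin{equation}\label{eq:matrix-element}
 \langle\psi_i,\Delta^{iu}\psi_j\rangle=\delta_{ij}\,(\cosh\pi u)^{-2h}\,.
\end{equation}
From \eqref{eq:g} and \eqref{eq:HS} we then obtain
\begin{align*}
 \|P\|_g^2&=\frac\pi2\int_\Rl\frac{\Tr(P\Delta^{iu}P\Delta^{iu})}{\cosh^2\pi u}\,du\\
 &=\frac{N\pi}2\int_\Rl\frac{du}{(\cosh\pi u)^{4h+2}}
 =\frac{N\sqrt\pi}2\,\frac{\Gamma(2h+1)}{\Gamma(2h+\frac32)}\,.
\end{align*}
Thus hypothesis b) holds, and $\frac12\|X_d\|_g^2$ is the claimed leading term.

It remains to check c). The map $c\mapsto P\Delta^{1/4}c\Om$ has dense range in the finite dimensional space $P\Hil$. Hence there are centered $c_i\in\M$ with $P\Delta^{1/4}c_i\Om=\psi_i$. Put $s:=d/4$ and $b_i:=e^{hs}\alpha_s(c_i)$. The vectors $v_i=\Delta^{1/4}b_i\Om$ satisfy
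\[
 \|v_i-\psi_i\|\le Ce^{-(\mu-h)d/4}\,.
\]
Let $R:=hd/8$. Choose a smooth function $0\le\zeta\le1$ which equals $1$ on $[-R,R]$, is supported in $[-R-1,R+1]$, and has $C^2$-norm bounded independently of $d$. Apply Lemma~\ref{lem:smoothing} with $f_{ij}(k,k')=\delta_{ij}\,e^{-hd}\zeta(k)\zeta(k')$. This gives $y_d$ with
\[
 \iota(y_d)=e^{-hd}\sum_i|\zeta(B)v_i\rangle\langle\zeta(B)v_i|\,,\qquad
 \|y_d\|_{\rm a}\le Ce^{2R+2hs-hd}=Ce^{-hd/4}\,.
\]
The characteristic function \eqref{eq:matrix-element} is analytic for $|\im u|<\frac12$. Therefore $\psi_i$ is in the domain of $e^{|B|/5}$, and $\|(1-\zeta(B))\psi_i\|\le Ce^{-R/5}$. The Hilbert-Schmidt norm of $X_d-\iota(y_d)$ is thus at most
\[
 Ce^{-hd}\big(e^{-(\mu-h)d/4}+e^{-hd/40}\big)\,,
\]
which proves c).
\end{proof}

\subsection{Massive theories}

Let $P$ project onto the mass shell $m$. It commutes with $H$, $J$ and $\Delta$. The condition on $\mu/m$ in Theorem~\ref{thm:massive} is equivalent to $r\mu>2m$, so hypothesis a) of Proposition~\ref{prop:reduction} holds.

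We identify $P\Hil$ with $L^2(\Rl,d\theta)\otimes\Cl^N$, where $H$ multiplies by $m\cosh\theta$ and the boosts shift the rapidity $\theta$. Choosing the orientation of $\theta$ suitably, $B$ multiplies the Fourier transform
\[
 \tilde\psi(\nu):=(2\pi)^{-1/2}\int_\Rl e^{-i\nu\theta}\psi(\theta)\,d\theta
\]
by $2\pi\nu$. In this representation $X_d$ has the integral kernel $x_d(\nu-\nu')1_N$, with
\[
 x_d(a):=\frac1{2\pi}\int_\Rl e^{-md\cosh\theta-ia\theta}\,d\theta\,.
\]
The squared norm $\|\cdot\|_g^2$ of a kernel is its squared $L^2$-norm with the weight $g(2\pi(\nu+\nu'))$. As $x_d$ depends on the difference of the variables and the weight on their sum, this norm is finite, even though $X_d$ is not compact.

\begin{lemma}\label{lem:bessel}
We have $\|X_d\|_g^2=\frac N4K_0(2md)$. Moreover, let $0<\delta\le m$. Then there is $c>0$ such that, for large $d$, the region $\max\{|\nu|,|\nu'|\}>\delta d$ contributes at most $e^{-2(m+c)d}$ to $\|X_d\|_g^2$.
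\end{lemma}
\begin{proof}
Use the variables $a=\nu-\nu'$ and $a'=\nu+\nu'$, with $d\nu\,d\nu'=\frac12da\,da'$. By Plancherel's theorem,
\[
 \int|x_d(a)|^2da=\frac1{2\pi}\int e^{-2md\cosh\theta}d\theta=\frac{K_0(2md)}\pi\,.
\]
The first claim follows because
\[
 \int g(2\pi a')\,da'=\int\frac{\pi a'\,da'}{\sinh\pi a'}=\frac\pi2\,.
\]

In the region of the second claim we have $|a|>\delta d$ or $|a'|>\delta d$. In the latter case the weight provides a factor $Cd\,e^{-\pi\delta d}$. In the former case, shift the contour in the definition of $x_d$ by $\mp i\vartheta$, where $\vartheta=\delta/m\le1$. This gives $|x_d(a)|\le Ce^{-md\cos\vartheta-\vartheta|a|}$. With $\cos\vartheta\ge1-\vartheta^2/2$, we find
\[
 \int_{|a|>\delta d}|x_d(a)|^2da\le Ce^{-2md-\delta^2d/m}\,.\qedhere
\]
\end{proof}

In contrast to the conformal case, infinitely many one-particle states contribute to $X_d$. The next lemma shows that the relevant ones can be generated from $N$ operators by the modular group, with controlled norms. Its proof uses no information about the interaction.

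\begin{lemma}\label{lem:generators}
There are centered $c_1,\dots,c_N\in\M$ and a constant $\eta>0$ with the following property. Let $\Phi_s(\nu)$ be the $N\times N$ matrix whose $j$-th column is the Fourier transform of $e^{ms}P\,\Xi_s(c_j)$. For large $s$ and $1\le R\le\eta s$, this matrix is invertible on $|\nu|\le R+1$. There its inverse and the first two derivatives of the inverse are bounded by $Cs^{1/2}e^R$.
\end{lemma}
\begin{proof}
For $c\in\M$, the vector $\phi_c:=P\Delta^{1/4}c\Om$ lies in the domains of $\Delta^{\pm1/4}$. This means that $e^{\pi|\nu|/2}\tilde\phi_c$ is square integrable. Hence $\phi_c$ is analytic for $|\im\theta|<\frac\pi2$ and bounded for $|\im\theta|\le1$.

The map $c\mapsto\phi_c(0)\in\Cl^N$ is surjective. Otherwise some non-zero vector in $\Cl^N$ would be orthogonal to all $\phi_c(0)$. Since $\M$ is invariant under the boosts, it would be orthogonal to all $\phi_c(\theta)$, $\theta\in\Rl$, which contradicts the density of the $\phi_c$ in $P\Hil$.

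We may therefore choose centered $c_j$ such that the matrix $\phi(\theta)$ with columns $\phi_{c_j}(\theta)$ satisfies $\phi(0)=1$. Fix $0<\vartheta_0\le1$ such that $\phi(-i\vartheta)$ is invertible for $|\vartheta|\le\vartheta_0$, and put $\eta:=\frac m2\sin\vartheta_0$. By \eqref{eq:transfer},
\[
 \Phi_s(\nu)=(2\pi)^{-1/2}\int_\Rl e^{-i\nu\theta-ms(\cosh\theta-1)}\phi(\theta)\,d\theta\,,
\]
which is an entire function of $\nu$.

Let $|\re\nu|\le R+2$ and $|\im\nu|\le1$. For large $s$ we can solve $ms\sin\vartheta=\re\nu$ with $|\vartheta|\le\vartheta_0$. Shifting the contour to $\Rl-i\vartheta$ gives
\[
 \Phi_s(\nu)=\frac{e^{-\nu\vartheta+ms(1-\cos\vartheta)}}{\sqrt{2\pi}}\int_\Rl e^{Q(\theta)}\,\phi(\theta-i\vartheta)\,d\theta\,,
\]
where
\[
 Q(\theta):=-ms\cos\vartheta\,(\cosh\theta-1)+ims\sin\vartheta\,(\sinh\theta-\theta)+\theta\im\nu\,.
\]
Substitute $\theta=s^{-1/2}x$. For $s\geq1$ the integrand is dominated by $Ce^{-m\cos(1)x^2/2+|x|}$. Hence $s^{1/2}$ times the integral differs from
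\[
 \Big(\frac{2\pi}{m\cos\vartheta}\Big)^{1/2}\phi(-i\vartheta)
\]
by a term which tends to zero as $s\to\infty$, uniformly in $\vartheta$ and $\im\nu$. The exponential in front of the integral has modulus at least $e^{-R-2}$. Thus $\|\Phi_s(\nu)^{-1}\|\le Cs^{1/2}e^R$ on the whole rectangle, and Cauchy's estimates give the bounds on the derivatives.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:massive}]
Lemma~\ref{lem:bessel} gives hypothesis b) of Proposition~\ref{prop:reduction}, and it shows that $\frac12\|X_d\|_g^2=\frac N8K_0(2md)$. It remains to check c).

Fix $\delta>0$ smaller than $\eta/4$, $m/30$ and $(\mu-m)/8$, and put $s:=d/4$ and $R:=\delta d$. With $c_j$ as in Lemma~\ref{lem:generators}, let $b_j:=e^{ms}\alpha_s(c_j)$ and $v_j:=\Delta^{1/4}b_j\Om$. By \eqref{eq:transfer} and the assumption on the spectrum,
\begin{equation}\label{eq:contamination}
 \|b_j\|\le Ce^{md/4}\,,\qquad\|v_j\|\le C\,,\qquad\|(1-P)v_j\|\le Ce^{-(\mu-m)d/4}\,.
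\end{equation}
Choose a cutoff $\zeta$ for $[-R,R]$ as before, and define a matrix of functions by
\[
 f(2\pi\nu,2\pi\nu'):=\zeta(\nu)\zeta(\nu')\,x_d(\nu-\nu')\,\Phi_s(\nu)^{-1}\big(\Phi_s(\nu')^*\big)^{-1}.
\]
The function $x_d$ and its first two derivatives are bounded by $Ce^{-md}$. So Lemma~\ref{lem:generators} gives $\|f_{ij}\|_{C^2}\le Cd\,e^{2R-md}$. The supports lie in a square of half-width $2\pi(R+1)$. Lemma~\ref{lem:smoothing} therefore provides $y_d$ with $\sigma(y_d)=0$ and
\[
 \|y_d\|_{\rm a}\le Cd\,e^{(4\pi+2)R-md/2}\le Cd\,e^{-(m/2-15\delta)d}\,.
\]
This is exponentially small by our choice of $\delta$.

Finally we compare $\iota(y_d)$ with $X_d$. Consider
\[
 Z:=\sum_{i,j}f_{ij}(B_l,B_r)\,|Pv_i\rangle\langle Pv_j|\,.
\]
Its integral kernel is
\[
 \Phi_s(\nu)\,f(2\pi\nu,2\pi\nu')\,\Phi_s(\nu')^*=\zeta(\nu)\zeta(\nu')\,x_d(\nu-\nu')\,1_N\,.
\]
By Lemma~\ref{lem:bessel}, $\|X_d-Z\|_g\le e^{-(m+c)d}$ for some $c>0$. On the other hand, $f_{ij}(B_l,B_r)$ has norm at most $\sup|f_{ij}|$ on the Hilbert-Schmidt operators. Hence \eqref{eq:contamination} gives
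\[
 \|Z-\iota(y_d)\|_g\le Cd\,e^{-md}\,e^{-((\mu-m)/4-2\delta)d}\,.
\]
The last exponent is negative, so c) holds after decreasing $c$.
\end{proof}

\subsection{Models with a factorizing S-matrix}

The hypotheses of Theorem~\ref{thm:massive} are known to hold in interacting models. Let $S$ be a scattering function for one neutral particle of mass $m$. Assume that $S(0)=-1$ and that $S$ is regular, i.e.\ bounded and analytic on a strip slightly wider than the physical one. An example is the sinh-Gordon scattering function
\[
 S(\theta)=\frac{\sinh\theta-i\sin b}{\sinh\theta+i\sin b}\,,\qquad0<b<\pi\,.
\]
For such $S$, wedge algebras have been constructed on an $S$-symmetric Fock space, and $\Xi_s$ is nuclear for all sufficiently large $s$ \cite{Lechner,AL}. The mass spectrum is $\{0,m\}\cup[2m,\infty)$. Theorem~\ref{thm:massive} applies with $p=1$, $\mu=2m$ and $N=1$.

\begin{corollary}
In each of these models, and in particular in the sinh-Gordon model at any coupling, $I(d)=\frac18K_0(2md)+O(e^{-(2m+\kappa)d})$ for some $\kappa>0$.
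\end{corollary}

The same holds for the free massive scalar field, whose modular nuclearity was shown in \cite{BL}.

\section{Discussion}\label{sec:discussion}

The two laws have a common origin. The leading term of the mutual information is $\frac12\|Pe^{-dH}\|_g^2$, and this number depends only on how the Hamiltonian and the modular group act on the lowest states. Both actions are fixed by spacetime symmetry. The interaction enters our proofs only through the nuclearity constants, the gap above the lowest states, and the choice of the operators $c_j$. None of these affects the leading term.

As a consequence, the function $I(d)$ determines the lightest mass, or the lowest scaling dimension, together with its multiplicity. Since the relative entanglement entropy is bounded by $I$, Proposition~\ref{prop:rate} also shows that under the modular $\ell^p$-condition this entropy decays at least twice as fast, on the exponential scale, as the vacuum correlation functions.

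We have proved the leading terms only. The prediction in \cite{CCD,Doyon} is more detailed: each heavier particle should add a term $\frac18K_0(2m_ad)$, with a total error of order $e^{-3md}$. The exponent $\kappa$ which our proof yields is too small to establish this. The main loss is the factor $\|y\|_{\rm a}$ in Theorem~\ref{thm:expansion}, which one would have to replace by a bound on higher moments of the one-particle states.

We also do not treat Fermionic nets, or bounded regions in massive theories. Theorem~\ref{thm:expansion} uses no geometry and remains available in these cases. For bounded regions, however, the norm $\|\cdot\|_g$ involves modular operators which are not fixed by symmetry, so we do not expect a universal coefficient there.

\end{document}
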